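\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{axiom}{Axiom}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\cD}{\mathcal{D}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bx}{\bm{x}}
\newcommand{\bX}{\bm{X}}
\newcommand{\by}{\bm{y}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}

\title{\bf A Short Proof of the Representation Theorem\\ for Counterfactual Utility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A preference over distributions of decisions, potential outcomes, and covariates has an expected counterfactual utility representation exactly when it obeys the four von Neumann--Morgenstern axioms. Koch, Imai, and Strzalecki obtain this result by citing the classical expected utility theorem. We give a short proof from first principles, under the same axioms. The standard proofs first draw a series of lemmas from the continuity axiom and then produce a utility. We reverse this order. A supporting hyperplane supplies a candidate utility before continuity is used, and two brief comparisons show that the candidate is exact. The proof does not calibrate lotteries, substitute indifferent lotteries for one another, or show that any set of preferred lotteries is open. It invokes continuity once, and needs only one half of that axiom. We also derive the characterization of additive counterfactual utilities from a single indifference.
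\end{abstract}

\section{Introduction}

Consider a surgeon who is choosing between an operation ($D=1$) and medication ($D=0$). Write $Y(d)=1$ if the patient would recover under option $d$, and $Y(d)=0$ otherwise. A failed operation may weigh more heavily on her when medication would have worked than when nothing would have helped. A utility $u(d;y_d)$ of the realized outcome cannot record this distinction, but a \emph{counterfactual utility} $\tilde u(d;y_0,y_1)$ can.

\citet{KIS} (hereafter, KIS) ask which preferences arise from maximizing the expectation of such a utility. Their main result, Theorem~1 of that paper, says that these are the preferences satisfying the von Neumann--Morgenstern (vNM) axioms on the space of all potential outcomes. They deduce it from the theorem of \citet{vNM}, with the axioms in the form due to \citet{Jensen}, and refer to \citet{Kreps} and \citet{Gilboa} for proofs. All of the work therefore lies in the vNM theorem for a finite set, and a simpler proof has to simplify that theorem.

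Two approaches are well established. The first calibrates each lottery against mixtures of a best and a worst outcome \citep{Fishburn70,Kreps}. The second applies a separation theorem to differences of lotteries \citep{Aumann,Fishburn75,Gilboa,DR}; \citet{Akita} uses separation to simplify the related theorem on betweenness preferences. The closest work to ours is \citet{DR} (hereafter, DR), who start from the same axioms as KIS. They use continuity to show that the cone generated by strict preferences is algebraically open, and then separate it strictly from the origin.

In this paper, we show that this preparation can be skipped (Section~\ref{sec:rep}). We separate weakly, which requires only convexity. The resulting utility never reverses a strict preference, but it could in principle disagree with the preference about ties. One chain of three comparisons excludes the first kind of disagreement, and one use of continuity excludes the second. We then recover the characterizations of standard and additive utilities in KIS, the latter without their telescoping lemma (Section~\ref{sec:special}). The proofs use nothing beyond compactness in Euclidean space.

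Several ingredients are borrowed. The convex set of differences comes from the separation literature above, and its convexity is proved exactly as in DR. The view of an ordering without continuity as a leading linear utility followed by tie-breaking goes back to \citet{Hausner}, and \citet{Aumann} uses supporting hyperplanes to obtain one-way representations. Our separation lemma and uniqueness argument are routine. The contribution is the short passage from a weakly separating hyperplane to the full representation.

\section{An Example of the Difficulty with Indifference}\label{sec:example}

The independence axiom of KIS concerns strict preferences only. The following example shows why this matters. Let $p=(p_1,p_2,p_3)$ be a lottery on three outcomes, and write $\delta_z$ for the point mass at $z$. Rank lotteries by $p_3$. Break ties by $p_2$ when $p_3>0$, and declare all lotteries with $p_3=0$ indifferent. This ranking is complete and transitive, and every strict preference survives mixing with a common lottery. Yet
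\[
\delta_2\sim\delta_1
\qquad\text{and}\qquad
\tfrac12\delta_2+\tfrac12\delta_3\succ\tfrac12\delta_1+\tfrac12\delta_3 .
\]
A proof that substitutes one indifferent lottery for another must therefore either strengthen the independence axiom or derive the substitution rule from continuity.

The example also suggests a way around this. The linear function $p\mapsto p_3$ gets every comparison right except those in which it reports a tie. Our proof first finds such a function in general, and only afterwards uses continuity to show that its ties are real.

\section{Representing Counterfactual Preferences}\label{sec:rep}

We recall the framework of KIS, state their theorem, and compare our argument with earlier ones.

\subsection{Setup}

Let $\cD=\{0,\ldots,K-1\}$ be the decisions and $\cY=\{0,\ldots,M-1\}$ the outcomes, with $K,M\ge2$, and let $\cX$ be a nonempty finite set of covariate values. The \emph{potential outcome space} is $\cZ=\cD\times\cY^{\cD}\times\cX$. We call elements of $\Delta(\cZ)$, the set of probability distributions on $\cZ$, \emph{lotteries}, and regard them as vectors in $\R^{\cZ}$.

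A state of nature $P\in\Delta(\cY^{\cD}\times\cX)$ and a policy $\pi:\cY^{\cD}\times\cX\to\Delta(\cD)$ generate the lottery $P^\pi(d,\by,\bx)=\pi(d;\by,\bx)P(\by,\bx)$. Every lottery arises in this way: take $P$ to be its marginal and $\pi$ a conditional law of the decision. A counterfactual utility is a vector $\tilde u\in\R^{\cZ}$, and the value of $\pi$ in state $P$ is the inner product
\[
V_P(\pi;\tilde u)=\sum_{z\in\cZ}\tilde u(z)P^\pi(z)=\tilde u\cdot P^\pi .
\]
The notion of representation in KIS thus takes the following form.

\begin{definition}[Representation]\label{def:rep}
A utility $\tilde u$ \emph{represents} a relation $\succsim$ on $\Delta(\cZ)$ if, for all lotteries $p$ and $q$,
\[
p\succsim q\iff\tilde u\cdot p\ge\tilde u\cdot q .
\]
\end{definition}

\subsection{Axioms}

Write $\succ$ and $\sim$ for the strict and symmetric parts of $\succsim$. In each axiom, $p,q,r$ are arbitrary lotteries.

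\begin{axiom}[Completeness]\label{ax:comp}
At least one of $p\succsim q$ and $q\succsim p$ holds.
\end{axiom}

\begin{axiom}[Transitivity]\label{ax:trans}
$p\succsim q\succsim r$ implies $p\succsim r$.
\end{axiom}

Consequently, a chain of weak preferences with at least one strict link is strict.

\begin{axiom}[Independence]\label{ax:ind}
$p\succ q$ implies $\alpha p+(1-\alpha)r\succ\alpha q+(1-\alpha)r$ for each $\alpha\in(0,1]$.
\end{axiom}

\begin{axiom}[Continuity]\label{ax:cont}
Whenever $p\succ q\succ r$, some $\alpha,\beta\in(0,1)$ satisfy $\alpha p+(1-\alpha)r\succ q$ and $q\succ\beta p+(1-\beta)r$.
\end{axiom}

Neither of the last two axioms mentions indifference, and Axiom~\ref{ax:cont} does not assume that contour sets are closed. We do not strengthen either axiom.

\begin{theorem}[Expected Counterfactual Utility; KIS, Theorem~1]\label{thm:main}
Two conditions on $\succsim$ are equivalent:
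\begin{enumerate}
\item it obeys Axioms~\ref{ax:comp}--\ref{ax:cont};
\item some $\tilde u:\cZ\to\R$ represents it.
\end{enumerate}
The representing utilities are then exactly the positive affine transformations of any one of them.
\end{theorem}

Appendix~\ref{app:main} contains the proof. Existence takes three steps.
\begin{enumerate}
\item The differences $p-q$ with $p\succ q$ form a convex set that misses the origin. Hence there is a nonconstant utility that never reverses a strict preference.
\item If $p$ has a higher value than $q$, a shrunken copy of one fixed strict preference fits between them. Hence $p\succ q$.
\item If $p\succ q$, then, after both are mixed with a lottery of highest value, continuity lets us lower the value of the first while keeping it preferred. Hence the two values cannot be equal.
\end{enumerate}

\begin{remark}[The Role of Continuity]\label{rem:cont}
Steps~1 and~2 rely on Axioms~\ref{ax:comp}--\ref{ax:ind} alone, so the pattern seen in Section~\ref{sec:example} is general. Step~3 uses the number $\alpha$ in Axiom~\ref{ax:cont} but not $\beta$. The theorem therefore remains true if only the $\alpha$ half of the axiom is assumed or, by reversing the preference, only the $\beta$ half. See \citet{UK} for other representation results under one-sided continuity.
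\end{remark}

\subsection{Relation to Earlier Proofs}

The calibration proof \citep[Chapter~5]{Kreps} shows that mixtures of two strictly ranked lotteries are monotone in the weight, that each intermediate lottery is indifferent to one such mixture, that indifferent lotteries can be substituted in mixtures, and that a best and a worst outcome bound all lotteries. It then defines the utility and checks linearity. The second and third lemmas each need their own continuity argument with several cases. We use none of the four. The arguments in \citet[Chapter~8]{Gilboa} start from a two-way independence axiom, so the substitution lemma has to be added to them to reach Theorem~\ref{thm:main}.

The proof in DR (Lemmas~3.1 and~3.3 and Theorem~3.4 of the arXiv version) can be compared with ours part by part. It establishes that
\begin{enumerate}
\item[(a)] indifference sets are convex;
\item[(b)] a strict preference survives a small perturbation of either lottery, by a three-case argument applied to the preference and to its reverse;
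\item[(c)] the set of strict differences is convex;
\item[(d)] the cone generated by this set is algebraically open;
\item[(e)] this cone can be strictly separated from the origin.
\end{enumerate}
These give a linear utility under which a strictly preferred lottery has a strictly higher value. A representation also requires the converse, which that version does not spell out and which is our Step~2. We keep (c), need only the weak form of (e), and replace all of (a), (b), and (d) by Step~3, a few lines with no cases. In exchange, we use the finiteness of $\cZ$, which KIS assume and DR do not.

\section{Standard and Additive Utilities}\label{sec:special}

KIS characterize two subclasses of utilities by one further axiom each. Say that a lottery $p$ is \emph{concentrated on} $(d,\bx)$ if $p(D=d,\bX=\bx)=1$.

\begin{axiom}[Irrelevance of Counterfactual Outcomes]\label{ax:std}
Two lotteries concentrated on the same $(d,\bx)$ are indifferent whenever they give $Y(d)$ the same law.
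\end{axiom}

\begin{theorem}[Standard Utilities; KIS, Theorem~2]\label{thm:std}
A relation obeys Axioms~\ref{ax:comp}--\ref{ax:std} if and only if it is represented by a utility of the form $\tilde u(d;\by,\bx)=u(d;y_d,\bx)$. This utility is unique up to positive affine transformation.
\end{theorem}

The next axiom lets every potential outcome matter, but only through its marginal law.

\begin{axiom}[Irrelevance of Counterfactual Correlation]\label{ax:add}
Two lotteries concentrated on the same $(d,\bx)$ are indifferent whenever, for each $k\in\cD$, they give $Y(k)$ the same law.
\end{axiom}

\begin{theorem}[Additive Utilities; KIS, Theorem~3]\label{thm:add}
A relation obeys Axioms~\ref{ax:comp}--\ref{ax:cont} and~\ref{ax:add} if and only if it is represented by a utility of the form $\tilde u(d;\by,\bx)=\sum_{k\in\cD}u_k(d;y_k,\bx)$. The utility $\tilde u$ is unique up to positive affine transformation.
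\end{theorem}

Appendices~\ref{app:std} and~\ref{app:add} prove these results. The first argument is that of KIS, included for completeness. For the second, KIS follow \citet[Chapter~11]{Fishburn70} and telescope $K$ indifferences. We reach the same identity from one indifference, by a choice of lotteries that may well be folklore.

\section{Concluding Remarks}

The representation theorem for counterfactual utility follows from one weak separation and two short comparisons. The saving comes from postponing continuity until a linear candidate is available, when all that is left to check is an inequality between real numbers. Since the proof of Theorem~\ref{thm:main} uses no feature of $\cZ$ other than finiteness, it also proves the classical vNM theorem on any finite set of prizes. Our claim of simplicity rests on the comparison in Section~\ref{sec:rep}. We know of no earlier proof that proceeds in this way, although for a theorem taught so widely we cannot exclude one.

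\appendix
\renewcommand{\thesection}{S\arabic{section}}
\renewcommand{\theequation}{S\arabic{equation}}
\renewcommand{\thelemma}{S\arabic{lemma}}

\begin{center}
\LARGE\bf Supplementary Appendix
\end{center}

\section{Mathematical Proofs}

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main}

We write $u$ for $\tilde u$ and call $u\cdot p$ the value of $p$.

\paragraph{Existence.}
Assume Axioms~\ref{ax:comp}--\ref{ax:cont}. If all lotteries are indifferent, take $u=0$. Otherwise fix lotteries $a\succ b$.

\medskip\noindent
\emph{Step 1: a candidate utility.}
The set $C=\{p-q:p\succ q\}$ is nonempty and does not contain $0$. It is convex, because $p\succ q$, $p'\succ q'$, and $\alpha\in(0,1)$ give, by independence,
\[
\alpha p+(1-\alpha)p'\succ\alpha q+(1-\alpha)p'\succ\alpha q+(1-\alpha)q'.
\]
It lies in the subspace $H\subset\R^{\cZ}$ of vectors whose coordinates sum to zero. By Lemma~\ref{lem:sep} below, some nonzero $u\in H$ satisfies $u\cdot c\ge0$ for all $c\in C$. A nonzero element of $H$ is nonconstant. By the choice of $u$,
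\begin{equation}\label{eq:weak}
p\succ q\implies u\cdot p\ge u\cdot q,
\qquad\text{or equivalently}\qquad
u\cdot p>u\cdot q\implies p\succsim q,
\end{equation}
where the equivalence follows from completeness.

\medskip\noindent
\emph{Step 2: if $u\cdot p>u\cdot q$, then $p\succ q$.}
Let $m=\frac12(p+q)$. For small $\varepsilon>0$, the values of $\varepsilon a+(1-\varepsilon)m$ and $\varepsilon b+(1-\varepsilon)m$ both lie strictly between $u\cdot q$ and $u\cdot p$. By \eqref{eq:weak} and independence,
\[
p\succsim\varepsilon a+(1-\varepsilon)m\succ\varepsilon b+(1-\varepsilon)m\succsim q .
\]

\medskip\noindent
\emph{Step 3: if $p\succ q$, then $u\cdot p>u\cdot q$.}
Let $r$ and $s$ be point masses at a minimizer and a maximizer of $u$, and put $p'=\frac12(p+s)$ and $q'=\frac12(q+s)$. Since $u$ is nonconstant, $u\cdot q'>u\cdot r$. Independence and Step~2 give $p'\succ q'\succ r$. By continuity, $\alpha p'+(1-\alpha)r\succ q'$ for some $\alpha\in(0,1)$, so \eqref{eq:weak} yields
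\[
\tfrac{\alpha}{2}\,u\cdot(p-q)=\alpha\,u\cdot(p'-q')\ge(1-\alpha)\,u\cdot(q'-r)>0 .
\]

\medskip\noindent
Steps~2 and~3 say that $p\succ q\iff u\cdot p>u\cdot q$. By completeness, $u$ represents $\succsim$.

\paragraph{Necessity.}
Suppose that $u$ represents $\succsim$. Axioms~\ref{ax:comp} and~\ref{ax:trans} are inherited from $\R$. Axiom~\ref{ax:ind} holds because mixing with a common lottery multiplies a difference of values by $\alpha>0$. Axiom~\ref{ax:cont} holds because the value of $\alpha p+(1-\alpha)r$ tends to $u\cdot p$ as $\alpha\to1$ and to $u\cdot r$ as $\alpha\to0$.

\paragraph{Uniqueness.}
Positive affine transformations preserve comparisons of values. Conversely, let $u$ and $v$ both represent $\succsim$. If all lotteries are indifferent, both are constant. Otherwise fix $a\succ b$ and rescale each by a positive factor so that $u\cdot(a-b)=v\cdot(a-b)=1$. Take any two lotteries, labeled so that $t=u\cdot(p-q)\ge0$. The lotteries $(p+tb)/(1+t)$ and $(q+ta)/(1+t)$ have the same value under $u$, hence also under $v$. Thus $v\cdot(p-q)=t=u\cdot(p-q)$. Taking point masses for $p$ and $q$ shows that $v-u$ is constant. \qed

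\subsection{Separation Lemma}

Step~1 used the simplest form of the supporting hyperplane theorem. We include the usual nearest-point proof so that nothing is left to a citation.

\begin{lemma}[Weak Separation]\label{lem:sep}
Let $C$ be a nonempty convex subset of a finite-dimensional Euclidean space $H$, with $0\notin C$. Then some unit vector $u\in H$ satisfies $u\cdot c\ge0$ for all $c\in C$.
\end{lemma}

\begin{proof}
By compactness of the unit sphere, it suffices to satisfy the closed conditions $u\cdot c\ge0$ for $c$ in a nonempty finite set $F\subset C$. Let $v$ be a shortest vector in the convex hull of $F$, which is a compact subset of $C$. Then $v\ne0$. For $c\in F$, the function $t\mapsto\|v+t(c-v)\|^2$ on $[0,1]$ is minimized at $0$, so $v\cdot c\ge\|v\|^2>0$. Take $u=v/\|v\|$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:std}}\label{app:std}

By Theorem~\ref{thm:main}, either condition implies both Axioms~\ref{ax:comp}--\ref{ax:cont} and the existence of a representing $\tilde u$, unique up to positive affine transformation. If $\tilde u$ has the standard form, a lottery $p$ concentrated on $(d,\bx)$ has value $\E_p[u(d;Y(d),\bx)]$, so Axiom~\ref{ax:std} holds. Conversely, Axiom~\ref{ax:std} applied to point masses gives $\tilde u(d;\by,\bx)=\tilde u(d;\by',\bx)$ whenever $y_d=y'_d$, which is the standard form. \qed

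\subsection{Proof of Theorem~\ref{thm:add}}\label{app:add}

As above, it suffices to relate Axiom~\ref{ax:add} to the form of a representing $\tilde u$. If $\tilde u$ is additive, a lottery $p$ concentrated on $(d,\bx)$ has value $\sum_k\E_p[u_k(d;Y(k),\bx)]$, so the axiom holds.

Conversely, assume the axiom and fix $(d,\by,\bx)\in\cZ$. Let $\bm e_k$ be the $k$th coordinate vector, so that $y_k\bm e_k\in\cY^{\cD}$. Under each of the two lotteries
\[
\frac1K\,\delta_{(d,\by,\bx)}+\frac{K-1}{K}\,\delta_{(d,\bm 0,\bx)}
\qquad\text{and}\qquad
\frac1K\sum_{k\in\cD}\delta_{(d,\,y_k\bm e_k,\,\bx)},
\]
the law of $Y(k)$ is $\frac1K\delta_{y_k}+\frac{K-1}{K}\delta_0$ for every $k$. They are therefore indifferent. Equating their values gives
\[
\tilde u(d;\by,\bx)=\sum_{k\in\cD}\Bigl[\tilde u(d;y_k\bm e_k,\bx)-\tfrac{K-1}{K}\,\tilde u(d;\bm 0,\bx)\Bigr],
\]
and the $k$th summand depends only on $(d,y_k,\bx)$. \qed

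\end{document}
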